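\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\title[A finiteness theorem for Cohen--Macaulay toric ideals]%
{A finiteness theorem for Cohen--Macaulay toric ideals and $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $A$-hypergeometric system has no exceptional parameters exactly when the toric ideal $I_A$ is Cohen--Macaulay. We prove that in this case the number of primitive collections of $A$ is bounded in terms of the codimension of $I_A$ alone. Thus, in each codimension, the face structures that admit a Cohen--Macaulay toric ideal fall into finitely many families, and every other face structure forces a rank jump, whatever the entries of $A$ may be. It follows that a Cohen--Macaulay toric variety of codimension $m$ is the zero set of a number of binomials that depends only on $m$. For generic toric ideals we show that there is a single family.
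\end{abstract}

\maketitle

\section{Introduction}

A configuration of lattice points determines a toric ideal and a family of systems of differential equations. This article is about how much the faces of the configuration can tell us about these two objects.

\begin{definition}
A $d\times n$ integer matrix $A$ is {\bf pointed} if its columns $a_1,\dots,a_n$ generate $\Z^d$ and lie in an open half-space. It is {\bf homogeneous} if, in addition, all entries of its first row equal $1$. Throughout, $A$ is pointed and $m=n-d\geq 1$.
\end{definition}

Let $L=\ker_\Z(A)$. The toric ideal
\[ I_A=\langle \partial^{u_+}-\partial^{u_-} : u\in L\rangle\subset\C[\partial_1,\dots,\partial_n] \]
has codimension $m$, and its quotient ring is $\C[\N A]$. For $\beta\in\C^d$, the hypergeometric system $H_A(\beta)$ is the left ideal of the Weyl algebra generated by $I_A$ and the operators $\sum_j a_{ij}x_j\partial_j-\beta_i$. Its holonomic rank is the normalized volume $\vol(A)$ for generic $\beta$, and the {\em exceptional set} is
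\[ \E(A)=\{\beta\in\C^d:\rank(H_A(\beta))>\vol(A)\}. \]

Sturmfels conjectured that $\E(A)=\emptyset$ precisely when $I_A$ is Cohen--Macaulay. One implication goes back to \cite{GKZ,Ado}. Matusevich proved the other for generic toric ideals \cite{Mat}, and Matusevich, Miller and Walther proved it for all pointed matrices \cite{MMW}. This leaves the question of which configurations are Cohen--Macaulay.

Trung and Hoa \cite{TH} gave a criterion that can be applied to any given semigroup. A structure theory is available for $m=2$: by work of Peeva and Sturmfels \cite{PS2}, such an ideal is Cohen--Macaulay if and only if it has at most three minimal generators, and this leaves very few possibilities for the faces of $A$. The argument cannot be extended by counting generators, because Cohen--Macaulay toric ideals with $m=3$ can have arbitrarily many \cite{Bre}. We show that the restriction on the faces nevertheless holds in every codimension.

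We regard a face of $A$ as a subset of $[n]=\{1,\dots,n\}$, namely the set of indices of the columns on a face of the cone $\R_{\geq0}A$.

\begin{definition}
A {\bf primitive collection} of $A$ is a subset of $[n]$ that is contained in no facet, and is minimal with this property. Two indices are {\bf twins} if they belong to the same primitive collections.
\end{definition}

If $A$ is the vertex set of a simplicial polytope, the primitive collections are its minimal non-faces. Our main result needs only Serre's condition $(S_2)$, which every Cohen--Macaulay ring satisfies.

\begin{theorem}\label{thm:main}
For each $m$ there is a number $f(m)$ with the following property. If $A$ is a pointed matrix with $n-d=m$, and $\C[\N A]$ satisfies $(S_2)$, then $A$ has at most $f(m)$ primitive collections.
\end{theorem}

The bound is independent of $d$, of $n$, and of the entries of $A$. To see what it says about faces, define the {\em pattern} of $A$ to be the set of twin classes, together with the primitive collections viewed as sets of classes. The pattern and the sizes of the classes determine all the faces. For simplicial polytopes, enlarging a class is the simplicial wedge operation. Under the hypothesis of Theorem \ref{thm:main} there are at most $2^{f(m)}$ classes, so \cite{MMW} gives the following.

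\begin{corollary}\label{cor:jump}
For each $m$, only finitely many patterns occur among the pointed matrices with $n-d=m$ and $\E(A)=\emptyset$. If $A$ has more than $f(m)$ primitive collections, then $\rank(H_A(\beta))>\vol(A)$ for some $\beta$.
\end{corollary}

Theorem \ref{thm:main} also has consequences for the equations and syzygies of $I_A$.

\begin{theorem}\label{thm:algebra}
Suppose that $\C[\N A]$ satisfies $(S_2)$, and let $q\leq 2^{f(m)}$ be the number of twin classes.
\begin{enumerate}
\item The variety of $I_A$ in $\C^n$ is the zero set of at most $m2^q+3^q$ binomials.
\item If $A$ is homogeneous and $I_A$ is Cohen--Macaulay, then setting twin variables equal turns $I_A$ into a lattice ideal in $q$ variables with the same graded Betti numbers.
\end{enumerate}
\end{theorem}

Recall from \cite{PS1} that $I_A$ is {\em generic} if it is minimally generated by binomials each of which involves all the variables. In this case we can be precise.

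\begin{theorem}\label{thm:generic}
Let $I_A$ be generic. Call two variables equivalent if they appear in the same term of every one of these generators. The following conditions are equivalent:
\begin{enumerate}
\item $I_A$ is Cohen--Macaulay;
\item $\C[\N A]$ satisfies $(S_2)$;
\item there are at most $m+1$ equivalence classes of variables.
\end{enumerate}
When they hold, there are exactly $m+1$ classes, and these are the primitive collections of $A$.
\end{theorem}

The equivalence of (1) and (2) is implicit in \cite[Lemma 4.1]{Mat}. What we add is (3) and the description of the faces.

Theorem \ref{thm:main} has the same form as a conjecture of Batyrev \cite{Bat}, proved by Choi and Park \cite{CP}, which bounds the number of primitive collections of a smooth complete fan in terms of its Picard number. Their proof reduces the rays modulo $2$, and depends on the cones being unimodular. Our faces need not be unimodular, or even simplicial. The closest result on toric ideals that we know, apart from \cite{PS2}, is due to Cattani, Curran and Dickenstein \cite{CCD}. They show that, in fixed codimension at least three, the ideal of a cyclic polytope with many vertices contains no complete intersection lattice basis ideal.

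Here is the plan. Section \ref{sec:gale} translates the problem into one about integer points satisfying linear inequalities. In Section \ref{sec:move} we find an obstruction to $(S_2)$, and in Section \ref{sec:ramsey} we show that it appears whenever there are many primitive collections. Theorems \ref{thm:algebra} and \ref{thm:generic} are proved in Sections \ref{sec:algebra} and \ref{sec:generic}, and Section \ref{sec:examples} has examples.

\section{Gale duality and Serre's condition}\label{sec:gale}

For $j\in[n]$, let $b_j$ be the linear form $y\mapsto y_j$ on $L\otimes\R$. These {\em Gale vectors} span a space of dimension $m$.

A list of vectors is a {\em positive circuit} if its space of linear relations is spanned by one relation with all coefficients positive. We call $J\subset[n]$ a positive circuit if $(b_j)_{j\in J}$ is one. In that case $|J|\leq m+1$. We use the following standard facts (see \cite[Chapter 6]{Zie}).
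\begin{itemize}
\item The positive circuits are the complements of the facets of $A$. Hence the complement of any face is a union of positive circuits.
\item The support of a nonzero nonnegative relation among the $b_j$ contains a positive circuit.
\end{itemize}

A positive circuit generates its linear span as a cone. Applying Carath\'eodory's theorem to $-c$, we obtain:

\begin{observation}\label{obs:exchange}
If $c$ is in the span of a positive circuit $c_1,\dots,c_r$, then $c$ and some of the $c_i$ form a positive circuit.
\end{observation}

A set meets every primitive collection exactly when its complement lies in a facet. So the positive circuits are the minimal sets that meet every primitive collection, and we get:

\begin{observation}\label{obs:twins}
A positive circuit contains at most one index from each twin class. Replacing one of its indices by a twin gives a positive circuit.
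\end{observation}

\begin{definition}
Nonempty sets $B_1,\dots,B_r\subset[n]$ form a {\bf block system} if $b_{j_1},\dots,b_{j_r}$ is a positive circuit for all $j_1\in B_1,\dots,j_r\in B_r$. Such a choice of indices is a {\bf transversal}.
\end{definition}

The blocks are disjoint, since a positive circuit cannot repeat a vector.

\begin{lemma}\label{lem:blocks}
Let $B_1,\dots,B_r$ be a block system. The Gale vectors indexed by $B_1\cup\dots\cup B_r$ span a space $W$ of dimension $r-1$. If each $c_i$ is a combination of the $b_j$, $j\in B_i$, with nonnegative coefficients that are not all zero, then $c_1,\dots,c_r$ is a positive circuit spanning $W$. The only positive circuits contained in $B_1\cup\dots\cup B_r$ are the transversals.
\end{lemma}

\begin{proof}
Any $r-1$ vectors of a transversal have the same span as all $r$. So changing one index does not change the span, and all transversals span the same space $W$.

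Fix a determinant on $W$. For $c_1,\dots,c_r\in W$, put
\[ \delta_i=(-1)^i\det(c_1,\dots,\widehat{c_i},\dots,c_r). \]
By Cramer's rule, the $c_i$ form a positive circuit if and only if the $\delta_i$ are nonzero and have a common sign. Changing the $i$-th index of a transversal does not affect $\delta_i$, so this sign is the same for all transversals. The second assertion follows by multilinearity.

Finally, take a positive circuit in the union, and group the terms of its relation by blocks. By the second assertion, every block must occur. The circuit therefore contains a transversal, and so equals it.
\end{proof}

The next lemma is the only place where $(S_2)$ is used. Minima, maxima and inequalities of vectors are taken coordinatewise.

\begin{lemma}\label{lem:meet}
Suppose that $\C[\N A]$ satisfies $(S_2)$. Let $B_1,\dots,B_r$ be a block system, let $1\leq i\leq r$, and let $y,y'\in L$. Then there is $z\in L$ such that
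\[ z\leq\min(y,y')\ \text{ on } B_i,\qquad z\leq\max(y,y')\ \text{ on } B_k \text{ for all } k\neq i. \]
\end{lemma}

We call such a point $z$ a {\em meet} of $y$ and $y'$ in $B_i$.

\begin{proof}
Write $\Z F$ for the group generated by the columns in $F$. It is well known that $(S_2)$ implies
\begin{equation}\label{eq:S2}
\N A=\bigcap_{F\text{ a facet}}(\N A+\Z F).
\end{equation}
Indeed, an $(S_2)$ domain is the intersection of its localizations at primes of height one. The variables outside such a prime are indexed by a facet or by $[n]$. So a Laurent monomial with exponent in the right hand side lies in all these localizations.

Let $S=B_1\cup\dots\cup B_r$. Define $v\in\Z^S$ to be $\min(y,y')$ on $B_i$, and $\max(y,y')$ on the other blocks. For each positive circuit $J$ there is $y^J\in L$ with $y^J\leq v$ on $J\cap S$. If $J\subset S$, then $J$ has just one index in $B_i$ by Lemma \ref{lem:blocks}, so one of $y,y'$ will do. If $J\not\subset S$, such a point exists because the forms indexed by $J\cap S$ are linearly independent.

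Extend $v$ to $\Z^n$, with new coordinates so large that $y^J\leq v$ on $J$ for all $J$. Then $Av=A(v-y^J)\in\N A+\Z F$, where $F=[n]\setminus J$. By (\ref{eq:S2}), $Av=Aw$ for some $w\in\N^n$. Take $z=v-w$.
\end{proof}

\section{Moving a lattice-free polytope}\label{sec:move}

Set $N=4m(m+1)$. For a map $e:[N]\to[n]$, let $W(e)$ be the span of all the $b_{e(t)}$. We say that $e$ is {\em uniform} if the $b_{e(t)}$ for any $m$ distinct values of $t$ already span $W(e)$. This has the following effect.

\begin{observation}\label{obs:ties}
Let $e$ be uniform and $y,y'\in L$. Then $y_{e(t)}=y'_{e(t)}$ holds either for all $t$, or for at most $m-1$ values of $t$.
\end{observation}

The goal of this section is the following obstruction.

\begin{proposition}\label{prop:distinct}
Suppose that $\C[\N A]$ satisfies $(S_2)$. Let $e_1,\dots,e_r$ be uniform maps such that $b_{e_1(t_1)},\dots,b_{e_r(t_r)}$ is a positive circuit whenever $t_1<\dots<t_r$. Then the maps $e_1,\dots,e_r$ are distinct.
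\end{proposition}

We start from a maximal lattice-free body in the sense of Bell and Scarf \cite{Bel,Sca}, with a lattice point on each facet, and turn its facets one at a time. Varying the inequalities while keeping track of the lattice points is an idea of B\'ar\'any and Scarf \cite{BS}, who worked with generic matrices. We have no genericity. To deal with ties, we replace each inequality by a block of inequalities.

Assume the hypotheses of the proposition, with $r\geq2$. A {\em placement} is a sequence of subsets $I_1,\dots,I_r$ of $[N]$, each of cardinality $1$ or at least $2m$, such that $\max I_k<\min I_{k+1}$ for all $k$. It gives a block system $B_k=e_k(I_k)$. We write $y\prec_k y'$ if $y\leq y'$ on $B_k$, with strict inequality in at least one coordinate of $B_k$. We have
\begin{equation}\label{eq:max}
y\prec_k p\ \text{ and }\ y'\prec_k p\quad\Longrightarrow\quad \max(y,y')\prec_k p
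\end{equation}
for $y,y',p\in L$. This is clear if $|I_k|=1$. Otherwise, by Observation \ref{obs:ties}, both inequalities are strict at $e_k(t)$ for all but at most $2m-2$ values $t\in I_k$.

\begin{definition}
Points $p^1,\dots,p^r\in L$ are {\bf tight} for a placement if
\begin{enumerate}
\item[(a)] $p^l\prec_k p^k$ whenever $l\neq k$, and
\item[(b)] no $y\in L$ satisfies $y\prec_k p^k$ for all $k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:start}
A placement by singletons has tight points.
\end{lemma}

\begin{proof}
Let $J=\{j_1,\dots,j_r\}$ be the corresponding positive circuit, with positive relation $\sum\lambda_kb_{j_k}=0$. For $v\in\Z^r$, consider the system $y_{j_k}\leq v_k$, $1\leq k\leq r$, in the unknown $y\in L$. It has no solution for $v=(-1,\dots,-1)$.

The image of $L$ in $\R^J$ is a lattice of full rank in a hyperplane. When $\sum\lambda_kv_k>0$, the system cuts out of this hyperplane a translate of a fixed simplex dilated by that factor. So it has a solution once $\sum\lambda_kv_k$ is large.

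Increasing coordinates one unit at a time, we thus reach a vector $v$ for which there is no solution, but for which increasing any $v_k$ by one produces a solution $p^k$. Necessarily $p^k_{j_k}=v_k+1$, and (a) and (b) follow.
\end{proof}

\begin{lemma}\label{lem:move}
Let $p^1,\dots,p^r$ be tight for a placement $I_1,\dots,I_r$. Suppose that replacing one set $I_i$ by a set $\tilde I_i$, of cardinality at least $2m$, gives a placement again. Then the new placement has tight points $\tilde p^1,\dots,\tilde p^r$ such that $\tilde p^k=p^k$ on the old block $B_k$, for every $k$.
\end{lemma}

\begin{proof}
Let $B_i'=e_i(I_i\cup\tilde I_i)$. Together with the blocks $B_k$, $k\neq i$, this set forms a block system. All meets below are taken in $B_i'$. Let
\[ Y=\{y\in L: y\prec_k p^k\text{ for all }k\neq i\}. \]
This set contains $p^i$, and by (\ref{eq:max}) it contains every meet of two of its points. Each coordinate in $B'_i$ is bounded below on $Y$, because it lies in a positive circuit whose other coordinates are bounded above. Choose a minimizer in $Y$ for each coordinate in $B_i'$, and take successive meets. We obtain $\tilde p^i\in Y$ with
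\begin{equation}\label{eq:least}
\tilde p^i\leq y\ \text{ on } B_i',\quad\text{for all } y\in Y.
\end{equation}
In particular $\tilde p^i\leq p^i$ on $B_i$. By (b), $\tilde p^i=p^i$ on $B_i$.

For $k\neq i$, let $\tilde p^k$ be a meet of $p^k$ and $\tilde p^i$. We examine it on each block.
\begin{itemize}
\item For $l\neq i,k$, we have $\tilde p^k\prec_l p^l$ by (\ref{eq:max}).
\item On $B_i$ we have $\tilde p^k\leq p^k$, so $\tilde p^k\prec_i p^i$.
\item On $B_k$ we have $\tilde p^k\leq\max(p^k,\tilde p^i)=p^k$. By (b) and the previous two items, $\tilde p^k=p^k$ on $B_k$.
\end{itemize}
This proves the last assertion of the lemma, and shows that the new points satisfy (a) on the blocks other than the $i$-th.

For $k\neq i$ we have $\tilde p^k\leq\tilde p^i$ on $B_i'$, and these two points differ on $B_i$. By Observation \ref{obs:ties} they differ on $e_i(\tilde I_i)$ as well. So (a) also holds on the new $i$-th block.

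A point violating (b) for the new placement would belong to $Y$, and would be smaller than $\tilde p^i$ in some coordinate of $B'_i$. This is impossible by (\ref{eq:least}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:distinct}]
Suppose that $e_i=e_l=e$ with $i<l$. Divide $[N]$ into consecutive intervals $E_1,\dots,E_{2m+2}$ of length $2m$, and recall that $r\leq m+1$. By Lemma \ref{lem:start} and $r$ applications of Lemma \ref{lem:move}, the placement $I_k=E_k$ has tight points $p^1,\dots,p^r$. Condition (a) for the $l$-th block gives
\begin{equation}\label{eq:before}
p^i\leq p^l\ \text{ on } e(E_l).
\end{equation}

Now move $I_k$ from $E_k$ to $E_{k+l-i}$, for $k=r,r-1,\dots,1$ in this order. Lemma \ref{lem:move} applies at each step. All sets involved have cardinality $2m$, so by Observation \ref{obs:ties} no step changes any of the coordinates $e_k(t)$, $t\in[N]$, of the $k$-th point. In particular, the coordinates of the $i$-th and $l$-th points on $e(E_l)$ never change.

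At the end, the $i$-th block is $e(E_l)$. Condition (a) now says that $p^l$ is strictly smaller than $p^i$ in some coordinate of $e(E_l)$. This contradicts (\ref{eq:before}).
\end{proof}

\section{Bounding the number of primitive collections}\label{sec:ramsey}

In this section we prove Theorem \ref{thm:main}. Besides Ramsey's theorem, we need the colorful Carath\'eodory theorem of B\'ar\'any \cite{Bar}: {\em if each of the sets $X_1,\dots,X_{m+1}\subset\R^m$ has $0$ in its convex hull, then there are $x_k\in X_k$ with $0$ in the convex hull of $x_1,\dots,x_{m+1}$.}

Suppose that $\C[\N A]$ satisfies $(S_2)$, and let $\sigma_1,\dots,\sigma_M$ be distinct primitive collections. We derive a contradiction when $M$ is large in terms of $m$.

For $s<t$, choose $j_1(s,t)\in\sigma_t\setminus\sigma_s$. The set $\sigma_t\setminus\{j_1(s,t)\}$ lies in a facet. The complement $J(s,t)$ of this facet is a positive circuit that meets $\sigma_t$ exactly in $j_1(s,t)$. It has at least one more element, because it also meets $\sigma_s$. List its other elements as $j_2(s,t),\dots,j_{m+1}(s,t)$, with repetitions if needed. Thus
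\begin{equation}\label{eq:avoid}
j_1(s,t)\notin\sigma_s,\qquad j_i(s,t)\notin\sigma_t\ \text{ for } i\geq2 .
\end{equation}

For $X\subset[M]$, let $V(X)$ be the family of vectors $b_{j_i(s,t)}$, labeled by the triples $(i,s,t)$ with $1\leq i\leq m+1$ and $s<t$ in $X$. If $|X|=|X'|$, the increasing bijection $X\to X'$ identifies the labels of $V(X)$ and $V(X')$.

Color each subset $X$ of cardinality $2m+2$ by the set of sign vectors of the linear relations of $V(X)$. The number of colors is bounded in terms of $m$. By Ramsey's theorem, there is $f(m)$ such that, for $M>f(m)$, some set of cardinality $2N+2m+2$ is monochromatic. Set aside its $2m+2$ largest elements, and rename the others $1,\dots,2N$ in order.

\begin{observation}\label{obs:hom}
If $X,X'\subset[2N]$ have the same cardinality, then the relations of $V(X)$ and $V(X')$ have the same sign vectors.
\end{observation}

\begin{proof}
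If the cardinality is at most $2m+2$, complete both sets using elements that were set aside. In general, a relation is a sum, without cancellation of signs, of relations with minimal support. Each of these involves at most $m+1$ vectors, and hence at most $2m+2$ elements of $X$.
\end{proof}

Define $e_i:[N]\to[n]$ by $e_i(t)=j_i(2t-1,2t)$. These maps are uniform. Indeed, if $W(e_i)$ has dimension $k\leq m$, then some $k$ of the vectors $b_{e_i(t)}$ are independent, and by Observation \ref{obs:hom} any $k$ of them are.

Call $(i_1,\dots,i_r)$ a {\em circuit word} if $b_{e_{i_1}(t_1)},\dots,b_{e_{i_r}(t_r)}$ is a positive circuit for some $t_1<\dots<t_r$. By Observation \ref{obs:hom}, this then holds for all $t_1<\dots<t_r$. By Proposition \ref{prop:distinct}, no circuit word repeats a letter.

Circuit words exist: apply the colorful Carath\'eodory theorem to the Gale vectors of $J(2t-1,2t)$, $1\leq t\leq m+1$, and extract a positive circuit from the chosen vectors. Fix a circuit word $(i_1,\dots,i_r)$ of minimal length, and let $T=\{i_1,\dots,i_r\}$.

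\begin{lemma}\label{lem:order}
The space $W=\sum_{i\in T}W(e_i)$ has dimension $r-1$. If $I_i$, $i\in T$, are disjoint nonempty subsets of $[N]$, in any relative position, then the sets $e_i(I_i)$ form a block system.
\end{lemma}

\begin{proof}
Let $t_k=k(m+1)$ and $c_k=b_{e_{i_k}(t_k)}$. If we replace one $t_k$ by any $t$ with $t_k-m<t\leq t_k$, we still have a positive circuit. So the $m$ vectors $b_{e_{i_k}(t)}$ obtained this way lie in the span of the remaining $c_l$. By uniformity, $W$ is the span of $c_1,\dots,c_r$, which has dimension $r-1$.

For the second assertion we must show that every permutation of our word is a circuit word. It is enough to interchange two adjacent letters $i_k,i_{k+1}$, since the argument can then be repeated with the new word. Let $t'=t_{k+1}+1$ and $c=b_{e_{i_k}(t')}\in W$. By Observation \ref{obs:exchange}, $c$ and some of the $c_l$ form a positive circuit. Listing its vectors by increasing value of $t$ gives a circuit word. This circuit omits $c_k$, as letters cannot repeat. By the minimality of $r$, it contains all the other $c_l$. Its word is therefore the original one with $i_k$ and $i_{k+1}$ interchanged.
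\end{proof}

So far we have only used disjoint pairs $(s,t)$. The last step is to pass to pairs that overlap.

\begin{lemma}\label{lem:overlap}
Let $c_1=b_{j_1(2,3)}$, and let $c_i=b_{j_i(1,2)}$ for $i\geq2$. The vectors $c_i$, $i\in T$, satisfy a relation with positive coefficients.
\end{lemma}

\begin{proof}
We have $c_i\in W(e_i)$ for all $i$. This is clear for $i\geq2$. For $i=1$, note that $b_{j_1(1,2)}$ is in the span of $b_{e_1(3)},\dots,b_{e_1(m+2)}$. By Observation \ref{obs:hom}, so is $b_{j_1(2,3)}$.

The $r$ vectors $c_i$, $i\in T$, thus lie in a space of dimension $r-1$, and satisfy a nonzero relation. Let $\varepsilon\in\{0,\pm1\}^T$ be its sign vector. We show that $\varepsilon$ is constant.

For $1\leq k\leq m+1$, define $c^k_i$ in the same way as $c_i$, with $3k-2,3k-1,3k$ in place of $1,2,3$. By Observation \ref{obs:hom}, each set $\{\varepsilon_ic_i^k: i\in T,\ \varepsilon_i\neq0\}$ has $0$ in its convex hull. The colorful Carath\'eodory theorem gives letters $i(k)\in T$, with $\varepsilon_{i(k)}\neq0$, and a nonzero nonnegative relation among the vectors $\varepsilon_{i(k)}c^k_{i(k)}$.

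The pairs $(s,t)$ that label these $m+1$ vectors lie in different triples. So Observation \ref{obs:hom} lets us replace the $k$-th pair by $(2k-1,2k)$, and we obtain
\begin{equation}\label{eq:colorful}
\sum_{k=1}^{m+1}\lambda_k\,\varepsilon_{i(k)}\,b_{e_{i(k)}(k)}=0,
\end{equation}
where the $\lambda_k$ are nonnegative and not all zero.

Let $I_i=\{k:i(k)=i,\ \lambda_k>0\}$, and let $T'$ be the set of $i\in T$ with $I_i\neq\emptyset$. For $i\in T'$, put $\bar c_i=\sum_{k\in I_i}\lambda_kb_{e_i(k)}$. For $i\in T\setminus T'$, put $\bar c_i=b_{e_i(m+1+i)}$. By Lemmas \ref{lem:order} and \ref{lem:blocks}, the vectors $\bar c_i$, $i\in T$, form a positive circuit. But (\ref{eq:colorful}) reads $\sum_{i\in T'}\varepsilon_i\bar c_i=0$. Hence $T'=T$, and all the $\varepsilon_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M>f(m)$, Lemma \ref{lem:overlap} shows that
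\[ \{j_1(2,3),\ j_2(1,2),\ \dots,\ j_{m+1}(1,2)\} \]
contains a positive circuit. By (\ref{eq:avoid}), this circuit is disjoint from $\sigma_2$. So $\sigma_2$ lies in a facet, which is a contradiction.
\end{proof}

\section{Equations and syzygies}\label{sec:algebra}

We now prove Theorem \ref{thm:algebra}. For $\tau\subset[n]$, let $L_\tau$ be the group of vectors of $L$ supported in $\tau$. For a face $F$, let $F^\circ$ be the union of the twin classes contained in $F$.

\begin{observation}\label{obs:core}
$L_F=L_{F^\circ}$.
\end{observation}

\begin{proof}
Let $u\in L_F$, and let $i\in F$ have a twin $i'\notin F$. Some positive circuit $J$ contains $i'$ and is disjoint from $F$. By Observation \ref{obs:twins}, $(J\setminus\{i'\})\cup\{i\}$ is a positive circuit. Since $u$ vanishes on $J$, we get $u_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}(1)]
For each union $\tau$ of twin classes, choose a basis of $L_\tau$. For each pair $\rho\subset\tau$ of unions of twin classes, choose a vector of $L_\tau$ that is negative on all of $\rho$, if there is one. This gives at most $m2^q+3^q$ vectors $u$. Let $\xi\in\C^n$ be a common zero of the corresponding binomials. We show that $\xi$ is a zero of $I_A$.

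Let $\omega$ be the support of $\xi$, and $F$ the smallest face containing $\omega$. Choose a minimal $\sigma\subset\omega$ such that $F$ is the smallest face containing $\sigma$, and let $\rho=F\setminus\sigma$. The point $\sum_{j\in\sigma}a_j$ is in the relative interior of the cone over $F$, so a multiple of it is a positive integer combination of all the columns in $F$. This yields a vector of $L_F$ that is negative on $\rho$. By Observation \ref{obs:core}, $\rho\subset F^\circ$.

We claim that $\rho$ is a union of twin classes. If not, some $i\in\rho$ has a twin $i'\in\sigma$. By the minimality of $\sigma$, some facet contains $\sigma\setminus\{i'\}$ but not $i'$. Exchanging $i'$ for $i$ in its complement, we find a facet that contains $\sigma$ but not $i$. This is impossible, since $i\in F$.

We have therefore chosen a vector $u$ for the pair $\rho\subset F^\circ$. Its positive part is supported in $\sigma$. Thus $\xi^{u_-}=\xi^{u_+}\neq0$, so $\rho\subset\omega$ and $\omega=F$. The binomials from the basis of $L_{F^\circ}=L_F$ now show that $\xi^{v_+}=\xi^{v_-}$ for all $v\in L_F$. If $v\in L\setminus L_F$, then neither $v_+$ nor $v_-$ is supported in the face $F$, and both monomials vanish at $\xi$.
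\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}(2)]
Let $\pi:\Z^n\to\Z^q$ add up the coordinates in each twin class. Its coordinates on $L$ are the sums $c_1,\dots,c_q$ of the Gale vectors in each class. Let $R$ be the quotient of $\C[\N A]$ by $n-q$ differences of variables that identify all twins. The support of a point of $\operatorname{Spec}R$ is a face $F$ that is a union of classes, say of $q_F$ classes.

Suppose that $F\neq[n]$. Each index outside $F$ lies in a positive circuit disjoint from $F$. By Observation \ref{obs:twins}, the classes meeting this circuit form a block system. By Lemma \ref{lem:blocks}, the sums of these classes are linearly dependent, and have the same span as all the Gale vectors in them. Therefore the $b_j$, $j\notin F$, have the same span as the $q-q_F$ corresponding sums, and this span has dimension at most $q-q_F-1$. So
\[ \rank L_F\geq m-(q-q_F-1). \]
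The case $F=\emptyset$ also shows that $c_1,\dots,c_q$ span the dual of $L\otimes\R$, that is, $\pi$ is injective on $L$.

The points of $\operatorname{Spec}R$ with support $F$ form the subgroup of $(\C^*)^{q_F}$ defined by $\pi(L_F)$. Its dimension is $q_F-\rank L_F$. This equals $q-m$ for $F=[n]$, and is at most $q-m-1$ otherwise. Hence $\dim R=q-m=d-(n-q)$.

Since $\C[\N A]$ is standard graded and Cohen--Macaulay, our $n-q$ linear forms are a regular sequence. So $R$ is Cohen--Macaulay, with the same graded Betti numbers. By the dimension count, no variable lies in an associated prime of $R$. The defining ideal of $R$ is thus saturated with respect to the product of the variables. It is generated by binomials whose exponent differences are the elements of $\pi(L)$, so it is the lattice ideal of $\pi(L)$.
\end{proof}

\section{Generic toric ideals}\label{sec:generic}

In this section $I_A$ is generic. Let $G=-G\subset L$ be the set of exponent vectors of a minimal generating set with full support.

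For $S\subset[n]$, say that a symmetric subset $G_0\subset G$ {\em connects} $S$ if, for every $v\in\Z^S$, any two points of $\{y\in L:y\leq v\text{ on }S\}$ are joined within this set by steps in $G_0$. The binomials of $G_0$ generate $I_A$ if and only if $G_0$ connects $[n]$ (see \cite{DS}). In particular $G$ connects $[n]$, and hence connects every $S$.

Every positive circuit $J$ has $m+1$ elements. Otherwise some nonzero $u\in L$ vanishes on $J$. The first step $g$ of a path from $0$ to $u$ in $\{y\leq0\text{ on }J\}$ would then be negative on all of $J$, which is impossible.

\begin{lemma}\label{lem:descent}
Let $G_0$ connect $S$, and let $i$ belong to a positive circuit contained in $S$. If $P=\{y\in L:y\leq v\text{ on }S\setminus\{i\}\}$ is nonempty, then $y_i$ has a unique minimizer on $P$. It is reached from any point of $P$, within $P$, by steps $g\in G_0$ with $g_i<0$.
\end{lemma}

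\begin{proof}
The circuit bounds $y_i$ from below, so there is a minimizer $y^*$. Let $y\neq y^*$ be in $P$. The first step $g$ of a path from $y$ to $y^*$ in $\{z\leq\max(y,y^*)\text{ on }S\}$ stays in $P$, and has $g_i\leq0$. As $g$ has full support, $g_i<0$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $J$ be a positive circuit, and $G_0$ a minimal symmetric subset of $G$ that connects $J$. If $i\in J$, $g\in G_0$ and $g_i<0$, then $g$ minimizes $y_i$ on $P=\{y\in L: y\leq g_+\text{ on }J\setminus\{i\}\}$.
\end{lemma}

\begin{proof}
All inequalities in this proof are on $J$. If the claim fails, Lemma \ref{lem:descent} gives $h\in G_0$ with $h_i<0$ and $y=g+h\in P$. There is $k\in J$ with $g_k>0$. For this index $h_k\leq0$, and so $h_k<0$. Therefore $\max(0,y)\leq g_+$, strictly at $k$, and $\max(y,g)\leq g_+$, strictly at $i$.

If $v\leq g_+$ with a strict inequality somewhere, then $\{z\leq v\}$ contains no pair $z,z+g$. Indeed, $z\leq v-g_+$ would contradict the positive relation on $J$. So $0$ is joined to $y$, and $y$ to $g$, inside $\{z\leq g_+\}$ and without the steps $\pm g$. Translates of this path can replace every step $\pm g$, which contradicts the minimality of $G_0$.
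\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Clearly (1) implies (2).

Assume (2), and take $J$ and $G_0$ as in Lemma \ref{lem:minimal}. Let $i'\notin J$. By Observation \ref{obs:exchange}, $(J\setminus\{i\})\cup\{i'\}$ is a positive circuit for some $i\in J$. So $\{i,i'\}$ and the other singletons of $J$ form a block system. Let $g\in G_0$ with $g_i<0$, and let $z$ be a meet of $0$ and $g$ in $\{i,i'\}$. Lemmas \ref{lem:descent} and \ref{lem:minimal} force $z=g$. Thus $g_{i'}\leq0$, and so $g_{i'}<0$. We conclude that every coordinate has the same signs on $G_0$ as some coordinate in $J$.

Next, suppose that $G_0$ connects $S\supset J$, and that $i'\notin S$ has the same signs on $G_0$ as $i\in J$. The steps in Lemma \ref{lem:descent} decrease both $y_i$ and $y_{i'}$, so $G_0$ connects $S\cup\{i'\}$. By induction $G_0$ connects $[n]$. Hence $G_0=G$, which proves (3).

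Assume (3). The {\em Scarf complex} is the simplicial complex of finite subsets $\Phi\subset L$ such that no other finite subset of $L$ has the same coordinatewise maximum. Peeva and Sturmfels \cite{PS1} proved that, for generic $I_A$, its faces of cardinality $k+1$, up to translation, index a basis of the $k$-th module in the minimal free resolution of $\C[\N A]$. If $\{y,y'\}$ is a face, no third point of $L$ lies below $\max(y,y')$, so $y-y'\in G$. Equivalent coordinates therefore induce the same strict order on any face $\Phi$. Each point of $\Phi$ is the largest in some coordinate, so $|\Phi|\leq m+1$. The projective dimension is at most $m$, which proves (1).

Finally, assume these conditions. Suppose that a positive circuit $J$ contains two equivalent indices $i,k$. Choose $y\in L$ with $y_i<0<y_k$ that vanishes on the rest of $J$. Apply Lemma \ref{lem:descent} with $G_0=G$, $S=J$ and $v=y_+$, starting from $0$. Each step decreases both the $i$-th and the $k$-th coordinate. So the minimizer is nonpositive on $J$ and negative at $i$, which is impossible.

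Thus there are exactly $m+1$ classes, and each positive circuit takes one index from each. By Observation \ref{obs:exchange}, any index can be exchanged into a given positive circuit, so all such choices occur. The minimal sets meeting all of them are the classes themselves.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $A$ have columns $(1,t_j,\dots,t_j^{d-1})$, for integers $t_1<\dots<t_n$, written in a basis of the lattice that they generate. These are the vertices of a cyclic polytope. Any $m$ Gale vectors are independent. By Gale's evenness condition, $m+1$ increasing indices form a positive circuit exactly when their parities alternate.

Suppose that $m\geq2$ and $n\geq 8m(m+1)$. Let $e_1,\dots,e_{m+1}$ be the maps $t\mapsto2t-1$ and $t\mapsto2t$, taken alternately. They satisfy the hypotheses of Proposition \ref{prop:distinct}, and $e_1=e_3$. So $(S_2)$ fails, and $\E(A)\neq\emptyset$ for every choice of the $t_j$.
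\end{example}

\begin{example}
More generally, let $A$ be the vertex set of a simplicial neighborly polytope, with $m\geq2$. Every primitive collection has at least $d/2$ elements. Given $j$, choose a nonzero $u\in L$ with $u_j=0$. Since the facets are simplices, the supports of $u_+$ and $u_-$ each contain a primitive collection. These two collections are disjoint, and they miss the twin class of $j$. So that class has at most $n-d=m$ elements. By Theorem \ref{thm:main}, $\E(A)\neq\emptyset$ as soon as $n>m2^{f(m)}$.

The number of primitive collections in these examples is unbounded for fixed $m$. By the lower bounds of Katsabekis, Morales and Thoma \cite{KMT}, so is the number of binomials needed to cut out the variety. Thus no bound in terms of $m$ holds for that number without a hypothesis such as $(S_2)$.
\end{example}

\begin{example}
Index the coordinates by the arcs $(k,l)$ of the complete directed graph on $m+1$ vertices. Let $A$ be a homogeneous matrix with kernel
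\[ L=\{(z_k-z_l)_{k\neq l}: z\in\Z^{m+1}\}. \]
A system $z_k-z_l\leq v_{kl}$ with integer right hand side has an integer solution whenever it has a real one. So $\N A$ is normal, and $I_A$ is Cohen--Macaulay by Hochster's theorem \cite{Hoc}. The positive circuits are the directed cycles. The primitive collections are therefore the complements of the maximal acyclic sets of arcs, and correspond to the linear orders on the vertices. This shows that $f(m)\geq(m+1)!$.
\end{example}

The value of $f(m)$ given by Section \ref{sec:ramsey} is a Ramsey number, far larger than $(m+1)!$, and we do not know the best possible value. We also note that the faces can force exceptional parameters but cannot in general rule them out. The point sets $\{0,1,2,3\}$ and $\{0,1,3,4\}$ on a line have the same faces, and only the first is Cohen--Macaulay.

\begin{thebibliography}{MMW}

\bibitem[Ado]{Ado} A. Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. 73 (1994), 269--290.

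\bibitem[B\'ar]{Bar} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982), 141--152.

\bibitem[BS]{BS} I. B\'ar\'any and H. Scarf, \emph{Matrices with identical sets of neighbors}, Math. Oper. Res. 23 (1998), 863--873.

\bibitem[Bat]{Bat} V. Batyrev, \emph{On the classification of smooth projective toric varieties}, T\^ohoku Math. J. 43 (1991), 569--585.

\bibitem[Bel]{Bel} D. Bell, \emph{A theorem concerning the integer lattice}, Stud. Appl. Math. 56 (1977), 187--188.

\bibitem[Bre]{Bre} H. Bresinsky, \emph{On prime ideals with generic zero $x_i=t^{n_i}$}, Proc. Amer. Math. Soc. 47 (1975), 329--332.

\bibitem[CCD]{CCD} E. Cattani, R. Curran and A. Dickenstein, \emph{Complete intersections in toric ideals}, Proc. Amer. Math. Soc. 135 (2007), 329--335.

\bibitem[CP]{CP} S. Choi and H. Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. 69 (2017), 767--789.

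\bibitem[DS]{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem[GKZ]{GKZ} I. M. Gel$'$fand, A. V. Zelevinsky and M. M. Kapranov, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989), 94--106.

\bibitem[Hoc]{Hoc} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972), 318--337.

\bibitem[KMT]{KMT} A. Katsabekis, M. Morales and A. Thoma, \emph{Stanley--Reisner rings and the radicals of lattice ideals}, J. Pure Appl. Algebra 204 (2006), 584--601.

\bibitem[Mat]{Mat} L. F. Matusevich, \emph{Exceptional parameters for generic $A$-hypergeometric systems}, Int. Math. Res. Not. (2003), 1225--1248.

\bibitem[MMW]{MMW} L. F. Matusevich, E. Miller and U. Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. 18 (2005), 919--941.

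\bibitem[PS1]{PS1} I. Peeva and B. Sturmfels, \emph{Generic lattice ideals}, J. Amer. Math. Soc. 11 (1998), 363--373.

\bibitem[PS2]{PS2} I. Peeva and B. Sturmfels, \emph{Syzygies of codimension 2 lattice ideals}, Math. Z. 229 (1998), 163--194.

\bibitem[Sca]{Sca} H. Scarf, \emph{An observation on the structure of production sets with indivisibilities}, Proc. Nat. Acad. Sci. U.S.A. 74 (1977), 3637--3641.

\bibitem[TH]{TH} N. V. Trung and L. T. Hoa, \emph{Affine semigroups and Cohen--Macaulay rings generated by monomials}, Trans. Amer. Math. Soc. 298 (1986), 145--167.

\bibitem[Zie]{Zie} G. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
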